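\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\vspace{4pt}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\mY}{\mathfrak{Y}}
\newcommand{\mU}{\mathfrak{U}}
\newcommand{\mV}{\mathfrak{V}}
\newcommand{\mW}{\mathfrak{W}}
\newcommand{\mE}{\mathfrak{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the trace formula]{A short proof of the trace formula for rigid varieties}
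\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicaise's trace formula, which expresses the Euler characteristic of the motivic Serre invariant of the generic fiber of a special formal scheme as a trace of tame monodromy. We cut the generic fiber into finitely many tubes, each defined by one monomial equation. These equations display a weak N\'eron model over every tame extension. Above a crossing they also display a free action of the $\ell$-power roots of unity, so that the trace is divisible by every power of $\ell$, and vanishes. We do not compute the nearby cycles at a crossing, and we do not modify the given model.
\end{abstract}
\maketitle

\section{Introduction}
We work over a complete discrete valuation ring $R$ with perfect residue field $k$ and fraction field $K$. We write $K(d)$ for the extension of $K$ by a $d$-th root of a fixed uniformizer, and $\varphi$ for a topological generator of the tame geometric monodromy group.

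Our aim is to give a simpler proof of the trace formula of Nicaise \cite[6.4]{Ni}, in its full generality. It concerns a generically smooth special formal $R$-scheme $\X$ that has a resolution $\mY$ with tame strict normal crossings special fiber $\sum_{i\in I}N_i\mE_i$, and it asserts that
$$\chi_{top}\bigl(S(\X_\eta(d))\bigr)=\Tr\bigl(\varphi^d\,|\,H(\overline{\X_\eta})\bigr)=\sum_{N_i|d}N_i\,\chi_{top}(E_i^o)$$
for every $d>0$ invertible in $k$. Here $S$ is the motivic Serre invariant. The formula extends a theorem of Nicaise and Sebag \cite[5.4]{NS}, and it goes back to results of A'Campo \cite{AC} and of Denef and Loeser \cite{DeLo} on complex hypersurface singularities.

The proof in \cite{Ni} consists of two separate computations. For the Serre invariant, one normalizes $\mY$ over $K(d)$ and takes the smooth locus. This captures all unramified points only under a numerical condition on $d$, so one must achieve that condition by blowing up, and show that the answer survives the blow-ups. For the trace, one uses Grothendieck's description of the nearby cycles on a normal crossings divisor \cite[Exp.~I]{SGA7}, which rests on purity, and shows that these sheaves are tamely lisse on the strata. The later treatments of proper varieties in \cite{Ni2} and \cite{Sm} also depend on that description, or on its logarithmic version. In residue characteristic zero, Hrushovski and Loeser \cite{HL} found a proof in the algebraic setting that needs no resolution, by means of Hrushovski--Kazhdan integration.

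We replace both computations by one normal form. The reduction $\mY_0$ can be cut into pieces $Z$ whose tubes are given by an equation
$$\pi=v\prod_{j\in J}x_j^{N_j}$$
in a trivial family of open polydiscs, with $v$ a unit on the base. Sorting the $K(d)$-points by the valuations of the $x_j$ gives a weak N\'eron model at once, for every $d$. If $|J|=1$, the tube is geometrically the product of a polydisc and a variety with good reduction, and $\varphi$ acts as a covering transformation. If $|J|>1$, the group $\mu_{\ell^n}$ acts freely on the tube for every $n$. Hence the trace of $\varphi^d$ is divisible by every $\ell^n$, and it is zero. The only nearby cycles that we ever evaluate are those of a smooth $R$-scheme.

Several ingredients are borrowed. As in \cite{Ni}, we algebraize $\mY$ \'etale locally and appeal to general theorems of Berkovich and Laumon; here they serve to show that the trace is additive in $Z$. Sorting arcs by their orders along a divisor is the method of \cite{DeLo}; see also \cite{BN}. Perfect complexes over a group ring are the classical tool for free actions \cite[\S3]{DL}, and our roots of unity stand in for the compact tori in A'Campo's model of the Milnor fiber \cite{AC}. What we add is the observation that these symmetries exist on whole tubes, in any characteristic, and that they suffice to prove the formula. No result of \cite{Ni} is used.

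The paper is arranged as follows. Section \ref{sec-local} establishes the normal form. We compute the traces in Section \ref{sec-coh} and the Serre invariants in Section \ref{sec-serre}. The trace formula (Theorem \ref{trace}) is deduced in Section \ref{sec-trace}.

\subsection*{Notation and conventions}
Let $\pi$ be the fixed uniformizer, $p$ the characteristic exponent of $k$, and $\ell\neq p$ a prime. We write $K^{sh}\subset K^t$ for the strict henselization and the tame closure of $K$, so that $\varphi$ topologically generates $G(K^t/K^{sh})$. For $d$ prime to $p$, put $K(d)=K(\sqrt[d]{\pi})$, with valuation ring $R(d)$. For a rigid $K$-variety $X$, put $X(d)=X\times_KK(d)$, $\overline X=X\widehat\times_K\widehat{K^t}$, and
$$H(\overline X)=\bigoplus_i\Bigl(\varprojlim_n H^i(\overline X,\Z/\ell^n)\Bigr)\otimes_{\Z_\ell}\Q_\ell,$$
using the \'etale cohomology of \cite{Be1}. Traces on graded spaces and on complexes are alternating sums. The $\ell$-adic Euler characteristic of $k$-varieties, which is additive and multiplicative, is denoted by $\chi_{top}$.

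A formal $R$-scheme $\X$ is \emph{special} if it is separated, Noetherian and adic, and its ideals of definition define $R$-schemes of finite type. It has a reduction $\X_0$, which is a reduced $k$-scheme, and a generic fiber $\X_\eta$. For $Z$ locally closed in $\X_0$, the \emph{tube} $\tube{Z}$ is the open subvariety of $\X_\eta$ of points that specialize into $Z$. It is the generic fiber of the completion $\widehat{\X/Z}$; see \cite[\S7]{dJ}.

Let $\mY$ be a regular special formal $R$-scheme whose special fiber is a \emph{tame strict normal crossings divisor} $\sum_{i\in I}N_i\mE_i$. For $\emptyset\neq J\subset I$, let $E_J^o\subset\mY_0$ be the locus of points that lie on $\mE_i$ exactly when $i\in J$, and put $E_i^o=E_{\{i\}}^o$. All we use of the hypothesis is that the $N_i$ are prime to $p$, and that near each closed point $z\in E_J^o$ we have
\begin{equation}\label{snc}
\pi=u\prod_{j\in J}x_j^{N_j},
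\end{equation}
where $u$ is a unit and the $x_j$ are local equations of the $\mE_j$ that form part of a regular system of parameters at $z$. A \emph{tame resolution} of $\X$ is a morphism from such a $\mY$ to $\X$ that is an isomorphism on generic fibers.

A \emph{weak N\'eron model} of a smooth separated rigid $K$-variety $X$ is a smooth separated formal $R$-scheme $\mW$, topologically of finite type, with an open immersion $\mW_\eta\to X$ that is bijective on $K^{sh}$-points. The Serre invariant $S(X)$ is by definition the class of $\mW_0$ in a suitable quotient of the Grothendieck ring of $k$-varieties, so that
$$\chi_{top}(S(X))=\chi_{top}(\mW_0).$$
It is independent of $\mW$, and it is defined for all smooth generic fibers of special formal schemes \cite{LS,NS2,NS3}. These facts are needed to state the trace formula.

\section{Special formal schemes with strict normal crossings}\label{sec-local}
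In Sections \ref{sec-local}--\ref{sec-serre}, the field $k$ is algebraically closed, and $\mY$ is a regular special formal $R$-scheme whose special fiber is a tame strict normal crossings divisor $\sum_{i\in I}N_i\mE_i$.

\subsection{Algebraization}
\begin{lemma}\label{recog}
Let $g:\mU\to M$ be an $R$-morphism from a regular special formal $R$-scheme to an $R$-scheme of finite type, and let $z$ be a closed point of $\mU$. Suppose that $\mU_0\to M$ is an immersion, and that $g$ induces a bijection between the cotangent spaces $\mathfrak m/\mathfrak m^2$ at $g(z)$ and at $z$. Then, near $z$, the morphism $g$ identifies $\mU$ with the completion of $M$ along $\mU_0$.
\end{lemma}
\begin{proof}
Near $z$, the morphism from $\mU$ to this completion is given by a map $C\to A$ of Noetherian adic rings. Their largest ideals of definition $\mathfrak c$ and $\mathfrak a$ satisfy $C/\mathfrak c=A/\mathfrak a$. The map of completed local rings $\widehat C_z\to\widehat A_z$ is surjective. Its target is regular, of dimension equal to the embedding dimension of its source, so it is bijective. It carries $\mathfrak c\widehat C_z$ onto $\mathfrak a\widehat A_z$, since both ideals are the kernel of the projection to $\widehat{\mathcal O}_{\mU_0,z}$. Thus the finite $A$-module $\mathfrak a/\mathfrak cA$ vanishes at $z$, and after shrinking we have $\mathfrak cA=\mathfrak a$. By completeness, $C\to A$ is now surjective. Its kernel vanishes at $z$, so it becomes zero when we shrink once more.
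\end{proof}

\begin{cor}\label{algebraize}
\'Etale locally, $\mY$ is the completion of an $R$-scheme of finite type along a subscheme of its special fiber.
\end{cor}
\begin{proof}
Let $z\in E_J^o$ be a closed point. Adjoin an $N_j$-th root of $u$, for one $j\in J$, and absorb it into $x_j$. This gives an \'etale neighborhood $\mU$ of $z$ on which \eqref{snc} holds with $u=1$. Extend the $x_j$ to a regular system of parameters $(x,y)$ at $z$. It defines a morphism
$$\mU\to P=\Spec R[x,y]\Big/\Bigl(\pi-\prod_{j\in J}x_j^{N_j}\Bigr)$$
which is bijective on cotangent spaces at $z$. So $\mU_0\to P$ is unramified at $z$, and near $z$ it factors through an immersion into an \'etale $P$-scheme $M$ \cite[18.4.7]{EGA}. By \'etaleness, $\mU_0\to M$ extends to a $P$-morphism $\mU\to M$, and Lemma \ref{recog} applies.
\end{proof}

\subsection{Standard tubes}
\begin{definition}
A locally closed subvariety $Z$ of $E_J^o$ is \emph{standard} if there are a smooth $R$-algebra $B$ with $Z=\Spec B/(\pi)$, a unit $v\in B$ and an integer $r\geq0$ such that $\widehat{\mY/Z}$ is $R$-isomorphic to the completion of
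$$M=\Spec B[(x_j)_{j\in J},y_1,\dots,y_r]\Big/\Bigl(\pi-v\prod_{j\in J}x_j^{N_j}\Bigr)$$
along its closed subscheme $Z=\{x=y=0\}$.
\end{definition}

Write $D$ for the open unit disc and $\mathfrak B$ for the $\pi$-adic completion of $\Spec B$. The tube of a standard $Z$ is then
\begin{equation}\label{tube}
\tube{Z}=\Bigl\{(b,x,y)\in\mathfrak B_\eta\times D^J\times D^r\ \Big|\ v(b)\prod_{j\in J}x_j^{N_j}=\pi\Bigr\}.
\end{equation}
We also attach to $Z$ the $R$-scheme
$$\cT=\Spec B[(t_j^{\pm1})_{j\in J}]\Big/\Bigl(v\prod_{j\in J}t_j^{N_j}-1\Bigr)$$
and its special fiber $T$. For $j\in J$, the scheme $\cT$ is a $\mu_{N_j}$-torsor over $\Spec B\times\Gm^{J\setminus\{j\}}$. In particular, it is smooth over $R$.

\begin{prop}\label{standard}
Each $E_J^o$ is a finite disjoint union of standard subvarieties.
\end{prop}
\begin{proof}
By Noetherian induction, it is enough to show that a non-empty locally closed subvariety $Z\subset E_J^o$ has a non-empty standard open subset. Choose a smooth closed point $z$ of $Z$. Shrinking $Z$ around $z$, we may assume that $\widehat{\mY/Z}=\Spf A$ is affine, that \eqref{snc} holds in $A$, and that $Z=\Spec B/(\pi)$ for a smooth $R$-algebra $B$ \cite[18.1.1]{EGA}. Let $\mathfrak a\subset A$ be the ideal of $Z$; it contains the $x_j$.

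By smoothness, $B\to A/\mathfrak a$ lifts to an $R$-algebra map $B\to A$. Choose $v\in B$ with $v\equiv u\bmod\mathfrak a$. After localizing $B$, we may assume that $v$ is a unit. Fix $j\in J$. Since $N_j$ is invertible in $R$, the element $u/v\in1+\mathfrak a$ has an $N_j$-th root in $1+\mathfrak a$. Absorbing this root into $x_j$, we get \eqref{snc} with $u=v$.

Choose $y_1,\dots,y_r\in\mathfrak a$ such that $(x,y)$ is a basis of the kernel of the map from the cotangent space of $\Spf A$ at $z$ to that of $Z$. We obtain a morphism $\Spf A\to M$ that identifies $Z$ with $\{x=y=0\}$. As $\pi\in(x)$ on $M$, the cotangent space of $M$ at $z$ is spanned by $x$, $y$ and lifts to $B$ of a regular system of parameters of $Z$. These elements map to a basis of the cotangent space of $\Spf A$. By Lemma \ref{recog}, a principal open neighborhood of $z$ in $Z$ is standard.
\end{proof}

\section{Cohomology of tubes}\label{sec-coh}
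\subsection{Euler characteristics}
We recall two standard facts about a variety $Z$ over $k$. Laumon's theorem \cite{La} says that every constructible $\overline{\Q}_\ell$-sheaf on $Z$ has the same Euler characteristic with and without compact supports. By Deligne and Lusztig \cite[3.2]{DL} (see also \cite[\S3]{IZ}), an automorphism of $Z$ of finite order prime to $p$ without fixed points has trace zero on $H_c(Z,\Q_\ell)$.

\begin{lemma}\label{euler}
\begin{enumerate}
\item If $\sigma$ is an endomorphism of $\mathcal F\in D^b_c(Z,\Q_\ell)$, then $\sigma$ has the same trace on $H(Z,\mathcal F)$ and on $H_c(Z,\mathcal F)$.
\item Let $Z'\to Z$ be a $\mu_N$-torsor, with $N$ prime to $p$. Then the trace of $\zeta\in\mu_N$ on $H(Z',\Q_\ell)$ is $N\chi_{top}(Z)$ if $\zeta=1$, and zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\mathcal F$ is a sheaf. Over $\overline{\Q}_\ell$ it is the finite direct sum of its generalized eigensheaves $\mathcal F_\alpha$. The two traces are $\sum\alpha\,\chi(Z,\mathcal F_\alpha)$ and $\sum\alpha\,\chi_c(Z,\mathcal F_\alpha)$, which agree.

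(2) By (1) we may use compact supports. The virtual character of $H_c(Z',\Q_\ell)$ vanishes at all $\zeta\neq1$, and its average over $\mu_N$ is $\chi_{top}(Z)$.
\end{proof}

\subsection{Additivity}
Let $\Lambda=\Z/\ell^n$. For a special formal $R$-scheme $\mU$, Berkovich \cite[\S2]{Be2} constructs a complex $R\psi^t_{\mU}\Lambda$ on $\mU_0$, the derived direct image of $\Lambda$ from $\overline{\mU_\eta}$. It carries an action of $\varphi$, is functorial in $\mU$, commutes with \'etale localization, and satisfies
$$R\Gamma(\mU_0,R\psi^t_\mU\Lambda)=R\Gamma(\overline{\mU_\eta},\Lambda).$$
We use two general theorems, valid for any $R$-scheme $M$ of finite type.
\begin{enumerate}
\item[(a)] The complex of tame nearby cycles $R\psi^t_M\Lambda$ is constructible, of finite Tor-dimension, and compatible with reduction of $\Lambda$ \cite[Th.~finitude, \S3]{SGA45}.
\item[(b)] For any subscheme $V$ of the special fiber of $M$, the natural map from $(R\psi^t_M\Lambda)|_V$ to $R\psi^t_{\widehat{M/V}}\Lambda$ is an isomorphism \cite[3.1]{Be2}.
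\end{enumerate}
The sources state these over a separable closure of $K$. The tame versions follow, because averaging over the wild inertia group, which is pro-$p$, makes the tame complexes direct summands of the usual ones, compatibly with the maps involved.

\begin{prop}\label{additive}
For every locally closed $Z\subset\mY_0$, the complexes $R\Gamma(\overline{\tube{Z}},\Z/\ell^n)$ are the reductions of one perfect complex of $\Z_\ell$-modules, compatibly with $\varphi$. In particular, $H(\overline{\tube{Z}})$ has finite dimension. For each $d>0$, the number
$$\tau_d(Z)=\Tr\bigl(\varphi^d\,|\,H(\overline{\tube{Z}})\bigr)\in\Z_\ell$$
is additive for finite partitions of $Z$ into locally closed subsets.
\end{prop}
\begin{proof}
By Corollary \ref{algebraize} and (b), the complex $R\psi^t_\mY\Lambda$ is \'etale locally a restriction of some $R\psi^t_M\Lambda$. By (a), these complexes define, for varying $n$, an object $\Psi$ of $D^b_c(\mY_0,\Z_\ell)$ with an automorphism $\varphi$. The natural map
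$$(R\psi^t_\mY\Lambda)|_Z\longrightarrow R\psi^t_{\widehat{\mY/Z}}\Lambda$$
is an isomorphism, since \'etale locally (b) identifies both sides with the same restriction of $R\psi^t_M\Lambda$. So $R\Gamma(Z,\Psi)$ is the required perfect complex. By Lemma \ref{euler}(1), $\tau_d(Z)$ is the trace of $\varphi^d$ on $H_c(Z,\Psi\otimes\Q_\ell)$, which is additive in $Z$.
\end{proof}

\subsection{Computation of the traces}
\begin{lemma}\label{free}
Let $Z$ be locally closed in $\mY_0$. Suppose that $\tube{Z}$ is a finite \'etale Galois covering of a paracompact $K$-analytic space $Q$, with group $G$ cyclic of order $\ell^n$. Then $\tau_d(Z)\in\ell^n\Z_\ell$ for all $d>0$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Z/\ell^n$, and let $\mathcal L$ be the direct image of $\Lambda$ under $\overline{\tube{Z}}\to\overline Q$. This sheaf is locally free of rank one over $\Lambda[G]$, a finite commutative local ring with residue field $\F_\ell$. The complex of $\Lambda[G]$-modules
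$$C=R\Gamma(\overline Q,\mathcal L)=R\Gamma(\overline{\tube{Z}},\Lambda)$$
has finite total cohomology, by Proposition \ref{additive}. Since $\overline Q$ has finite $\ell$-cohomological dimension \cite[4.2.6]{Be1}, the projection formula gives
$$C\otimes^L_{\Lambda[G]}\F_\ell=R\Gamma(\overline Q,\mathcal L\otimes_{\Lambda[G]}\F_\ell)=R\Gamma(\overline Q,\F_\ell),$$
and this complex is bounded. So the minimal free resolution $C^\bullet$ of $C$ is a bounded complex of finite free $\Lambda[G]$-modules.

The covering is defined over $K$, so $\varphi^d$ is represented by a $\Lambda[G]$-linear endomorphism of $C^\bullet$. Its trace over $\Lambda$ is $\tau_d(Z)\bmod\ell^n$. But multiplication by $\sum_gc_gg$ on $\Lambda[G]$ has trace $|G|\,c_1=0$. Hence every $\Lambda[G]$-linear endomorphism of a finite free module has trace zero over $\Lambda$.
\end{proof}

\begin{prop}\label{traces}
Let $Z\subset E_J^o$ be standard, and let $d>0$. If $J=\{i\}$ and $N_i|d$, then $\tau_d(Z)=N_i\chi_{top}(Z)$. In all other cases $\tau_d(Z)=0$.
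\end{prop}
\begin{proof}
Suppose that $J$ contains two distinct elements $i,j$, and put $c=\gcd(N_i,N_j)$. For any $n$, let $\xi\in\mu_{\ell^n}\subset R^\times$ act on \eqref{tube} by
$$x_i\mapsto\xi^{N_j/c}x_i,\qquad x_j\mapsto\xi^{-N_i/c}x_j,$$
fixing the other coordinates. The exponents are coprime, and $x_i$ and $x_j$ vanish nowhere on the tube. So the action is free on geometric points. The tube is an increasing union of a sequence of stable affinoids, obtained by bounding the radius of $D$. The quotient therefore exists and is paracompact, and the quotient map is finite \'etale Galois. By Lemma \ref{free}, $\tau_d(Z)\in\bigcap_n\ell^n\Z_\ell=0$.

Now suppose that $J=\{i\}$. Let $X=\widehat\cT_\eta\times D^r$ be the generic fiber of the completion of $\cT\times\A^r$ along $T\times\{0\}$. The smooth $R$-scheme $\cT\times\A^r$ has trivial nearby cycles. So (b) gives $H(\overline X)=H(T,\Q_\ell)$, compatibly with $\mu_{N_i}$ and with trivial action of $\varphi$. Choose $\varpi\in K^t$ with $\varpi^{N_i}=\pi$. Then $\varphi(\varpi)=\zeta\varpi$, where $\zeta$ has order $N_i$. The substitution $x_i=\varpi t_i$ is an isomorphism $\overline{\tube{Z}}\cong\overline X$. It turns $\varphi$ into the composite of $\varphi$ and the covering transformation $t_i\mapsto\zeta^{-1}t_i$. It remains to apply Lemma \ref{euler}(2) to $T\to Z$.
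\end{proof}

\section{Computation of Serre invariants}\label{sec-serre}
\begin{prop}\label{serre}
For every $d>0$ prime to $p$, the rigid variety $\mY_\eta(d)$ has a weak N\'eron model $\mW$ with
$$\chi_{top}(\mW_0)=\sum_{N_i|d}N_i\,\chi_{top}(E_i^o).$$
\end{prop}
\begin{proof}
Let $\varpi\in R(d)$ satisfy $\varpi^d=\pi$. Partition each $E_J^o$ into standard subvarieties $Z$. For such a $Z$, consider the finitely many $a\in\Z_{>0}^J$ with $\sum_ja_jN_j=d$. Let $\mW_{Z,a}$ be the $\varpi$-adic completion of the smooth $R(d)$-scheme $(\cT\times\A^r)\times_RR(d)$, where $\A^r$ has coordinates $w_1,\dots,w_r$. The substitutions
$$x_j=\varpi^{a_j}t_j,\qquad y_q=\varpi w_q$$
identify its generic fiber with the affinoid domain
$$\bigl\{\,|x_j|=|\varpi|^{a_j}\text{ for all }j,\quad |y_q|\leq|\varpi|\text{ for all }q\,\bigr\}\subset\tube{Z}(d).$$
These affinoids are pairwise disjoint as $(Z,a)$ varies. Every $K(d)$-point of $\mY_\eta$ lies in some tube $\tube{Z}$, and by \eqref{tube} it lies in one of these affinoids: take for $a_j$ the $\varpi$-adic valuation of $x_j$. Since $K(d)$ is strictly henselian, $\mW=\bigsqcup_{Z,a}\mW_{Z,a}$ is a weak N\'eron model.

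The special fiber of $\mW_{Z,a}$ is $T\times\A^r_k$. By Lemma \ref{euler}(2), its Euler characteristic is $N_j\,\chi_{top}(Z\times\Gm^{|J|-1})$, for $j\in J$. This is zero if $|J|>1$. If $J=\{i\}$, it is $N_i\chi_{top}(Z)$, and there is one $a$ if $N_i|d$ and none otherwise. Now sum over $Z$.
\end{proof}

\section{The trace formula}\label{sec-trace}
We return to an arbitrary perfect residue field $k$.

\begin{theorem}[Trace formula]\label{trace}
Let $\X$ be a special formal $R$-scheme with smooth generic fiber, and let $\mY\to\X$ be a tame resolution, with special fiber $\sum_{i\in I}N_i\mE_i$. For every topological generator $\varphi$ of $G(K^t/K^{sh})$ and every $d>0$ prime to $p$,
$$\chi_{top}\bigl(S(\X_\eta(d))\bigr)=\Tr\bigl(\varphi^d\,|\,H(\overline{\X_\eta})\bigr)=\sum_{N_i|d}N_i\,\chi_{top}(E_i^o).$$
\end{theorem}
\begin{proof}
As $\X_\eta=\mY_\eta$, we may take $\X=\mY$. We may also replace $K$ by the completion of $K^{sh}$. Indeed, this does not change $\overline{\mY_\eta}$ or $\varphi$. Since $k$ is perfect, it preserves regular systems of parameters at closed points, hence \eqref{snc}, and it replaces $E_J^o$ by $E_J^o\times_kk^s$. Finally, it preserves weak N\'eron models: on the smooth variety $\mY_\eta(d)$, the $K(d)^{sh}$-points are dense among the points over the completion of $K(d)^{sh}$, and those lying in a given quasi-compact open form a closed subset.

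So let $k$ be algebraically closed. The first and third terms agree by Proposition \ref{serre}. The second term is $\tau_d(\mY_0)$. By Propositions \ref{standard} and \ref{additive}, it is the sum of the $\tau_d(Z)$ over a partition of the $E_J^o$ into standard subvarieties. By Proposition \ref{traces}, this sum equals the third term.
\end{proof}

As in \cite{Ni}, the resolution can be removed from the statement in residue characteristic zero.

\begin{cor}
Assume that $k$ has characteristic zero. For every special formal $R$-scheme $\X$ with smooth generic fiber and every $d>0$,
$$\chi_{top}\bigl(S(\X_\eta(d))\bigr)=\Tr\bigl(\varphi^d\,|\,H(\overline{\X_\eta})\bigr).$$
\end{cor}
\begin{proof}
We may assume that $\X$ is flat and that $k$ is algebraically closed. If $\X=\Spf A$, then $A$ is excellent and $A[1/\pi]$ is regular. By Temkin's theorem \cite{Te}, a blow-up of $\Spec A$ with center over $\pi=0$ is regular, with strict normal crossings special fiber. Its completion is a tame resolution of $\X$, and completing further resolves $\widehat{\X/Z}$ for any locally closed $Z\subset\X_0$. So the formula holds for all tubes in an affine $\X$, and their traces $\tau_d$ are additive by Proposition \ref{additive}.

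In general, write $\X=\mU\cup\mV$ with $\mU$ an affine open and $\mV$ a union of fewer affine opens than $\X$. Put $Z=\X_0\setminus\mV_0\subset\mU_0$. The Mayer--Vietoris sequence gives
$$\tau_d(\X_0)=\tau_d(\mV_0)+\tau_d(\mU_0)-\tau_d(\mU_0\cap\mV_0)=\tau_d(\mV_0)+\tau_d(Z).$$
The disjoint union of weak N\'eron models of $\mV_\eta(d)$ and $\tube{Z}(d)$ is a weak N\'eron model of $\X_\eta(d)$, so the result follows by induction.
\end{proof}

\begin{remark}
At each point we used only one multiplicity prime to $p$. So Theorem \ref{trace} remains true if we only assume that every $J$ with $E_J^o\neq\emptyset$ contains some $j$ with $N_j$ prime to $p$. This covers, for instance, $\Spf R[[x,y]]/(\pi-x^py)$ when $p>1$. On the other hand, our argument does use the resolution that appears in the statement, so it does not provide the resolution-free proof asked for in \cite[\S6]{Ni}.
\end{remark}

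\end{document}
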